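# Infinite-Bandwidth Secret-Key Capacity of Noncoherent Reciprocal Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secret-key agreement over a two-way fading channel is considered, with peak-limited inputs, unlimited interactive public discussion, and no channel state information at the legitimate terminals. The fading is ergodic, with arbitrary law, memory, and dependence between the two directions. The eavesdropper knows every fading realization and has an arbitrary finite signal-to-noise ratio (SNR). The infinite-bandwidth secret-key capacity is determined at every power level, with a strong converse. For reciprocal Rayleigh fading with Doppler spectrum $S$, it equals $\rho-\int\log(1+\rho S(f))\,df$, where $\rho$ is the sum of the peak SNRs of the two terminals. The result is carried over to half-duplex block-fading channels with an energy constraint per block. Against an eavesdropper who observes the inputs without noise but does not know the fading, the capacity is determined at every bandwidth.

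## I. Introduction

This paper determines how fast two terminals can generate a secret key over a wideband, peak-limited, two-way fading channel whose gains neither of them knows. The terminals may choose their inputs adaptively, and may talk over a public channel between any two transmissions. We treat the limit of infinite bandwidth at fixed power, and obtain along the way bounds that hold at every bandwidth.

Key agreement by public discussion goes back to Maurer [1] and Ahlswede and Csiszár [2]. A reciprocal fading channel offers two ways to use it. The terminals can send known pilots and distill a key from their correlated channel estimates [3], [4]. They can also send private random symbols and distill a key from the correlation between inputs and outputs, as was studied for one-way noncoherent channels in [5]. The two methods appear to compete, since energy spent on pilots carries no private randomness. The problem of combining them was studied by Lai, Liang, and Poor [6] and by Khisti [7]. Chou, Tan, and Draper [8] treat a one-sided model as a step toward the limits of two-way randomized sounding.

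The work of Khisti [7] is the closest to ours. It considers block fading, imperfect reciprocity, an average-power constraint, and an eavesdropper who knows her own channels. Its lower bound divides each coherence block into a training phase and a randomness-sharing phase. Its upper bound reveals the fading to the terminals, and is infinite under perfect reciprocity. For imperfect reciprocity, the bounds meet when both the SNR and the coherence length tend to infinity. We consider instead long coherence and low SNR per symbol, with the energy per coherence interval fixed and constrained. There the cost of learning the channel is of the same order as the key rate, and to our knowledge the capacity has not been determined.

We show that in this regime the two methods do not compete. The capacity is the sum of the pilot-based rate and of the rates of the two noncoherent links, each computed at full power. Moreover, this sum is achievable when the eavesdropper knows the fading, in which case pilots alone give no key. For Rayleigh fading the answer has the form of Viterbi's rate for peak-limited point-to-point communication [9], [10], evaluated at the sum of the two powers.

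The converse combines two known tools. One is the decomposition of the receiver noise along the input, used by Sethuraman, Wang, Hajek, and Lapidoth [11] to bound noncoherent capacity. The other is the conditional independence testing bound of Tyagi and Watanabe [12]. The direct part uses the standard reconciliation and privacy amplification steps [1], [2], [13]. Repetition is used against a strong eavesdropper in [1], and channel estimates are exchanged by binning in [7]. The new step is to estimate the channel from the reconciled private symbols, and to hide the estimates by sorting the blocks.

We assume that the fading is flat across the band, as in [9], [10]. We do not determine the capacity of the main model at finite bandwidth, or under a long-term average-power constraint.

Section II gives the models and states the results. Sections III to V contain the proofs, and three auxiliary lemmas are proved in the appendices.

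## II. Channel Models and Main Results

We treat peak-limited channels, block-fading channels with energy constraints, and channels with a noiseless eavesdropper. Logarithms are natural. We write $\mathbb H$ for entropy, $D$ for relative entropy, and $\|\cdot\|_{\rm TV}$ for total variation distance.

### A. Peak-limited channels

#### 1) The Model

Direction 1 leads from Alice to Bob, and direction 2 from Bob to Alice. The complex gain in direction $i$ is $H_i(t)$, and the gain from the same transmitter to the eavesdropper, Eve, is $G_i(t)$. We call $\mathbf H=(H_1,H_2,G_1,G_2)$ the *fading*, and make two assumptions.

* The restrictions of $\mathbf H$ to the intervals $[j,j+1)$, $j=0,1,\ldots$, are square integrable and form a stationary sequence. This sequence is ergodic, and remains so when grouped into blocks of any fixed length.
* $\mathbb E\int_0^1(|H_1|^2+|H_2|^2)\,dt<\infty$.

The four gains may be arbitrarily dependent. Stationary Gaussian fading with a spectral density satisfies these assumptions. So does IID block fading with unit block length and finite power.

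At bandwidth $M\in\mathbb N$, slot $k$ is the interval $J_k=[(k-1)/M,k/M)$. Let $\rho_1,\rho_2\ge0$ be the peak SNRs per unit time, and put
$$
h_{i,k}=\sqrt{\rho_iM}\int_{J_k}H_i(t)\,dt,\qquad \gamma_{i,k}=\int_{J_k}|G_i(t)|^2\,dt .
$$
With rectangular pulses and matched filters, the outputs are
$$
Y_{i,k}=h_{i,k}X_{i,k}+W_{i,k},\qquad Z_{i,k}=\sqrt{\gamma_{i,k}}\,X_{i,k}+W'_{i,k}. \tag{1}
$$
The noise variables are IID $\mathcal{CN}(0,1)$ and independent of the fading. Alice sends $X_1$ and receives $Y_2$, while Bob sends $X_2$ and receives $Y_1$. The inputs satisfy
$$
|X_{i,k}|\le1 . \tag{2}
$$
For block fading, (1) is the channel of [7] with coherence length $M$ and SNR $\rho_i/M$ per symbol.

A *protocol* of integer duration $\tau$ uses $\tau M$ slots. Each terminal has private randomness. Before each slot, and after the last one, the terminals may exchange finitely many public messages with standard Borel alphabets. Every input and every message is a function of the sender's randomness, past outputs, and the earlier messages. Let $F$ be the public transcript. At the end, Alice and Bob compute keys $K_A$ and $K_B$ in a finite set $\mathcal K$.

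Eve observes $F$ and $\Omega=(\mathbf H,Z_1,Z_2)$. The protocol has *error at most* $\epsilon$ if
$$
\big\|P_{K_AK_BF\Omega}-P_{\rm id}\times P_{F\Omega}\big\|_{\rm TV}\le\epsilon , \tag{3}
$$
where $P_{\rm id}$ is uniform on the diagonal of $\mathcal K^2$. For $0<\epsilon<1$, the capacity $C_M(\epsilon)$ is the supremum of the rates $R$ for which such protocols with $\log|\mathcal K|\ge\tau R$ exist for all large $\tau$.

To state the results, let $B=(B_1,B_2)$ be a pair of independent standard complex Wiener processes, independent of the fading. Define the *pilot process* $O=(O_1,O_2)$ by
$$
O_i(t)=\sqrt{\rho_i}\int_0^tH_i(s)\,ds+B_i(t).
$$
For $T\in\mathbb N$, let $d(T)$ be the relative entropy between the laws of $O$ and $B$ on $[0,T]$. Conditioning on the fading gives
$$
d(T)=\sum_{i=1}^2\rho_i\,\mathbb E\int_0^T|H_i|^2\,dt-I\big(H_1,H_2;\,O|_{[0,T]}\big)<\infty . \tag{4}
$$
The increments of $B$ over unit intervals are independent, and those of $O$ are stationary. Hence $d$ is superadditive, and we may define
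$$
\Lambda\triangleq\lim_{T\to\infty}\frac{d(T)}T=\sup_T\frac{d(T)}T .
$$

The *pilot outputs* at bandwidth $M$ are
$$
O_{i,k}=\sqrt M\,\big(O_i(k/M)-O_i((k-1)/M)\big).
$$
They have the law of the $Y_{i,k}$ when all inputs equal one. Let $\Lambda_M$ be their relative entropy per unit time with respect to IID $\mathcal{CN}(0,1)$ noise. It is again both a limit and a supremum, and $\Lambda_M\le\Lambda$ by data processing. We write $\Lambda^{(i)}$ and $\Lambda_M^{(i)}$ for the same quantities computed from $O_i$ alone.

#### 2) Results on Peak-Limited Channels

**Proposition II.1 (Infinite-Bandwidth Capacity).** *For every $0<\epsilon<1$,*
$$
\lim_{M\to\infty}C_M(\epsilon)=\Lambda .
$$

In particular, the limit does not depend on Eve's gains. For Gaussian fading it is explicit.

**Corollary II.1 (Reciprocal Rayleigh Fading).** *Let $H_1=H_2$ be a stationary, zero-mean, unit-variance, proper Gaussian process with spectral density $S$. Then the infinite-bandwidth capacity is*
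$$
\Lambda=\rho_1+\rho_2-\int_{-\infty}^{\infty}\log\big(1+(\rho_1+\rho_2)S(f)\big)\,df . \tag{5}
$$

**Corollary II.2 (Rayleigh Block Fading).** *Let $(H_1,H_2)$ be constant on unit blocks and IID across them. In each block let the two gains be jointly proper Gaussian, with zero means, unit variances, and correlation coefficient $r$. Then*
$$
\Lambda=\rho_1+\rho_2-\log\big(1+\rho_1+\rho_2+(1-|r|^2)\rho_1\rho_2\big). \tag{6}
$$

The converse does not require a limit in the bandwidth.

**Proposition II.2 (An Upper Bound at Every Bandwidth).** *For every $M$ and $0<\epsilon<1$,*
$$
C_M(\epsilon)\le\Lambda_M\le\Lambda .
$$
*This holds even if Eve observes only the transcript.*

#### 3) Discussion

* *Three Contributions:* By (4),
$$
\Lambda=\Lambda^{(1)}+\Lambda^{(2)}+\lim_{T\to\infty}\frac1T I\big(O_1|_{[0,T]};O_2|_{[0,T]}\big). \tag{7}
$$
For Rayleigh fading, the first two terms are Viterbi's rates for the two links. The third is the key rate of full-power pilots when the fading is secret. All three are obtained with the same transmitted energy.

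* *The Role of Reciprocity:* Since Eve knows the fading, the third term in (7) does not come from secrecy of the fading. Reciprocity helps because the signal sent in one direction improves the prediction of the signal received in the other.

* *Signaling:* The scheme uses private random signs and no pilots. The inputs are not adapted to the outputs. All discussion takes place after transmission, in two messages whose rate grows with $M$.

* *Comparison with Separation:* Take $r=1$ and $\rho_1=\rho_2=\rho$ in Corollary II.2. With training energy $e\le\rho$ per terminal, the lower bound in Theorem 2 of the preprint of [7] tends, as $M\to\infty$, to
$$
\log\frac{(1+e)^2}{1+2e}+\frac{4e(\rho-e)}{1+2e}
$$
nats per block. As $\rho\downarrow0$, its maximum over $e$ is asymptotic to $4\rho^2/3$. Pilots alone give $\rho^2$, and the capacity (6) is asymptotic to $2\rho^2$.

* *Stronger Eavesdroppers:* Eve's gains may grow with the bandwidth. The proof shows that Proposition II.1 still holds if $|G_i|^2\le g_M$ with $g_M=o(M)$.

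### B. Block-fading channels with energy constraints

#### 1) The Model

Suppose that $\mathbf H$ is constant on each interval $[j,j+1)$. We relax (2) to the requirement that, with probability one,
$$
\sum_{k=jM+1}^{(j+1)M}|X_{i,k}|^2\le M\qquad\text{for all } i \text{ and } j. \tag{8}
$$
Let $C_M^{\rm E}(\epsilon)$ be the resulting capacity. Let $C_M^{\rm HD}(\epsilon)$ be the capacity under (8) for half-duplex operation, in which each slot is assigned in advance to one direction.

#### 2) Results on Energy Constraints

**Proposition II.3 (Half-Duplex Capacity).** *For every $M$ and $0<\epsilon<1$,*
$$
C_M^{\rm HD}(\epsilon)\le C_M^{\rm E}(\epsilon)\le\Lambda ,
$$
*and both capacities tend to $\Lambda$ as $M\to\infty$.*

Thus adaptive power allocation within a block gains nothing in the limit, and time-division duplexing loses nothing.

### C. Channels with a noiseless eavesdropper

#### 1) The Model

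We return to the constraint (2), but take $\Omega=(X_1,X_2)$ in (3). Eve now sees the inputs exactly and is not given the fading. Let $C_M^{\rm N}(\epsilon)$ be the capacity.

#### 2) Results on the Noiseless Eavesdropper

**Proposition II.4 (Capacity at Every Bandwidth).** *For every $M$ and $0<\epsilon<1$,*
$$
C_M^{\rm N}(\epsilon)=\Lambda_M-\Lambda_M^{(1)}-\Lambda_M^{(2)} .
$$
*As $M\to\infty$, this tends to the third term in (7).*

This is the familiar rate of constant pilots [3], [4]. The proposition shows that no adaptive protocol improves on it against this eavesdropper. Comparison with Proposition II.1 shows that the limits of infinite bandwidth and of infinite SNR at Eve do not commute in general.

## III. Peak-Limited Channels

We prove the upper bound first, then a lower bound for each $M$, and then pass to the limit. We use Barron's generalization of the Shannon–McMillan–Breiman theorem [14] in the following form.

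*Let $P_\tau$ be the law of the first $\tau$ terms of a stationary ergodic sequence in a standard Borel space. Let $Q$ be a probability measure with $D(P_\tau\|Q^\tau)<\infty$ for all $\tau$. Then $\tau^{-1}\log(dP_\tau/dQ^\tau)$ converges almost surely to $\lim_\tau\tau^{-1}D(P_\tau\|Q^\tau)$.*

We also use the fact that a stationary ergodic sequence, paired with an independent IID sequence, is ergodic.

*Proof of Proposition II.2:* Fix a protocol. We generate its channel outputs from the pilot outputs by the noise decomposition of [11, Sec. IV]:
$$
Y_{i,k}=X_{i,k}O_{i,k}+\sqrt{1-|X_{i,k}|^2}\;W''_{i,k}, \tag{9}
$$
where the $W''_{i,k}$ are fresh independent $\mathcal{CN}(0,1)$ variables. Running the protocol with (9) defines a Markov kernel from the array $(O_{i,k})$ to $(K_A,K_B,F)$. We apply this kernel to two laws of the array.

Under the first law, $P$, the array consists of the true pilot outputs. Given the fading, the variable $O_{i,k}-h_{i,k}$ is $\mathcal{CN}(0,1)$ and independent of everything generated before slot $k$. Hence, given the fading and the past, the variables $Y_{i,k}-h_{i,k}X_{i,k}$, $i=1,2$, are independent $\mathcal{CN}(0,1)$. So (9) reproduces the channel (1).

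Under the second law, $Q$, the array is IID $\mathcal{CN}(0,1)$. The same argument shows that the outputs are then IID noise, independent of the private randomness. Alice's randomness and outputs are therefore independent of Bob's. Announcing a function of one party's variables and the earlier messages preserves conditional independence given the transcript. Hence $K_A$ and $K_B$ are conditionally independent given $F$ under $Q$.

Fix $\delta>0$ and $0<\eta<(1-\epsilon)/2$. By Barron's theorem, for all large $\tau$,
$$
P\Big[\log\frac{dP}{dQ}>\tau(\Lambda_M+\delta)\Big]\le\eta .
$$
Lemma A.1 now gives $\log|\mathcal K|\le\tau(\Lambda_M+\delta)+O(1)$. Let $\tau\to\infty$ and then $\delta\downarrow0$. ∎

For the lower bound we need some notation. A *quantizer* is a measurable map $y\mapsto[y]$ from $\mathbb C$ onto a finite set $\mathcal Y\subset\mathbb C$. We require that $[-y]=-[y]$ almost everywhere and that every cell have positive Lebesgue measure. It acts on vectors coordinatewise. We write $\nu$ for the probability mass function (PMF) of a quantized IID $\mathcal{CN}(0,1)$ vector of any length. This PMF is invariant under sign changes and permutations of the coordinates.

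Fix $T\in\mathbb N$ and put $n=TM$. Choose a quantizer, finite sets $\mathcal C_1,\mathcal C_2$, and maps $\varphi_i:\mathcal Y^n\to\mathcal C_i$. Let $p$ be the joint PMF of the two *labels*
$$
c_i=\varphi_i\big([O_{i,1}],\ldots,[O_{i,n}]\big),\qquad i=1,2,
$$
and let $p_1$ be its first marginal. Let $q_i$ be the image of $\nu$ under $\varphi_i$, and put
$$
D_\varphi=D(p\,\|\,q_1\times q_2).
$$

**Proposition III.1 (A Lower Bound at Every Bandwidth).** *For every such choice, every $N\in\mathbb N$, and every $0<\epsilon<1$,*
$$
T\,C_M(\epsilon)\ \ge\ D_\varphi-\frac{|\mathcal C_1|\log(N+1)}{N}-\frac{\Delta}{N}, \tag{10}
$$
*where, with the maxima taken over $1\le k\le Nn$,*
$$
\Delta=\sum_{i=1}^2\mathbb E\Big[\rho_i\int_0^{NT}|H_i|^2dt\cdot\min\Big\{1,\;2N\max_k|h_{i,k}|^2+4N\max_k\gamma_{i,k}\Big\}\Big].
$$

The term $\Delta$ comes from the following lemma. It says that a weak signal with a random sign looks like noise to an observer who knows the signal but knows little about the sign.

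**Lemma III.1.** *Let $s$ be uniform on $\{\pm1\}$ and let $a,b\in\mathbb C^\ell$ be fixed. Let $Y=sa+W$ and $Z=sb+W'$, where $s,W,W'$ are independent and $W,W'\sim\mathcal{CN}(0,I)$. With $A=\|a\|^2$ and $\Gamma=\|b\|^2$,*
$$
\mathbb E\,D\big(P_{Y|Z}\,\|\,\mathcal{CN}(0,I)\big)\le A\min\{1,\,2A+4\Gamma\}.
$$

*Proof:* The bound $A$ follows from convexity. For the other bound, let $\mu=\mathbb E[s\mid Z]$, and let $L$ be the density of $P_{Y|Z}$ with respect to $\mathcal{CN}(0,I)$. It is a mixture of the functions
$$
L_s(y)=\exp\big(2s\,\mathrm{Re}\langle y,a\rangle-A\big).
$$
Under $\mathcal{CN}(0,I)$, the product $L_sL_{s'}$ has mean $e^{2ss'A}$. So $L^2$ has mean $\cosh2A+\mu^2\sinh2A$. By Jensen's inequality,
$$
D\big(P_{Y|Z}\,\|\,\mathcal{CN}(0,I)\big)\le\log\big(\cosh2A+\mu^2\sinh2A\big)\le2A^2+2A\mu^2 .
$$
Finally, Pinsker's inequality gives $\mathbb E\mu^2\le2I(s;Z)\le2\Gamma$. ∎

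*Proof of Proposition III.1:* Divide time into *frames*, each made of $N$ *blocks* of $n$ slots. The inputs are independent from frame to frame. We describe one frame, and write $\circ$ for the coordinatewise product.

Alice sends independent uniform sign vectors $\xi_1,\ldots,\xi_N\in\{\pm1\}^n$, one in each block. Bob draws a single uniform $\sigma\in\{\pm1\}^n$ and sends it in all $N$ blocks. Let $U_j$ and $V_j$ be the quantized outputs of Bob and Alice, respectively, in block $j$. Write $\xi,U,V$ for the $N$-tuples, and define
$$
c_{1,j}=\varphi_1(\xi_j\circ U_j),\qquad c_{2,j}=\varphi_2(\sigma\circ V_j).
$$
Multiplying an output by the sign that was sent yields a pilot output. By stationarity, each pair $(c_{1,j},c_{2,j})$ therefore has law $p$.

Fix an order on $\mathcal C_1$. Let $\pi$ be the permutation that sorts $c_{1,1},\ldots,c_{1,N}$, with ties broken by index. Define
$$
\Theta=(c_{1,\pi(1)},\ldots,c_{1,\pi(N)}),\qquad V^*=\big(\Theta,\,V_{\pi(1)},\ldots,V_{\pi(N)}\big).
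$$
Alice can compute $V^*$ once she has learned $U$. The sorted list $\Theta$ lies in the set $\mathcal T$ of nondecreasing $N$-tuples from the support of $p_1$, and
$$
|\mathcal T|\le(N+1)^{|\mathcal C_1|}.
$$

Let $\Omega_1$ consist of the fading and Eve's outputs during the first frame. Given the fading, the frames are independent, and each depends only on its own segment of the fading. Thus the conditional PMF of the pairs $(U,V^*)$ in $m$ frames, given $\Omega$, is a product over the frames. By the ergodic theorem, $-1/m$ times its logarithm tends to $\mathbb H(U,V^*\mid\Omega_1)$. Lemma B.1 then shows that every rate below
$$
\mathbb H(U,V^*\mid\Omega_1)-\mathbb H(U\mid\xi)-\mathbb H(V^*\mid\sigma) \tag{11}
$$
nats per frame is achievable. We bound the three terms in terms of
$$
\kappa_1=-\mathbb E\log\nu(U),\qquad \kappa_2=-\mathbb E\log\nu(V).
$$

We begin with the second term. For each $\xi$, the function
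$$
u\mapsto\prod_{j=1}^N\nu(u_j)\,\frac{p_1(\varphi_1(\xi_j\circ u_j))}{q_1(\varphi_1(\xi_j\circ u_j))}
$$
is a PMF, because $\nu$ is invariant under sign changes. Entropy is at most cross-entropy, so
$$
\mathbb H(U\mid\xi)\le\kappa_1-N\,D(p_1\|q_1). \tag{12}
$$

For the third term, note that for each $\sigma$ the function
$$
(\theta,v)\mapsto\frac1{|\mathcal T|}\prod_{j=1}^N\nu(v_j)\,\frac{p(\varphi_2(\sigma\circ v_j)\mid\theta_j)}{q_2(\varphi_2(\sigma\circ v_j))}
$$
is a PMF on $\mathcal T\times\mathcal Y^{Nn}$. The same $\sigma$ is used in every block, so sorting only reorders the factors. The value of this PMF at $V^*$ is therefore
$$
\frac{\nu(V)}{|\mathcal T|}\prod_{j=1}^N\frac{p(c_{2,j}\mid c_{1,j})}{q_2(c_{2,j})}.
$$
Taking expectations of logarithms gives
$$
\mathbb H(V^*\mid\sigma)\le\log|\mathcal T|+\kappa_2-N\big(D_\varphi-D(p_1\|q_1)\big). \tag{13}
$$

We turn to the first term. Given $(\xi,U)$, both $\pi$ and $\Theta$ are known, so $V^*$ and $V$ determine each other. Given the fading, the two directions are independent, including Eve's outputs. Hence $V$ is conditionally independent of $(\xi,U)$ given $\Omega_1$, and
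$$
\begin{aligned}
\mathbb H(U,V^*\mid\Omega_1)&\ge\mathbb H(U\mid\Omega_1)+\mathbb H(V^*\mid U,\xi,\Omega_1)\\
&=\mathbb H(U\mid\Omega_1)+\mathbb H(V\mid\Omega_1)\\
&=\kappa_1+\kappa_2-\mathbb E D(P_{U|\Omega_1}\|\nu)-\mathbb E D(P_{V|\Omega_1}\|\nu).
\end{aligned}
$$

By data processing, the two divergences can only increase if we remove the quantizer and replace $\nu$ by the law of the noise. Condition on the fading, and group the slots that carry the same random sign. The groups have one slot in direction 1 and $N$ slots in direction 2. They are independent, so the divergence is a sum over groups, and Lemma III.1 applies to each group. In direction $i$, every group has
$$
A\le N\max_k|h_{i,k}|^2,\qquad \Gamma\le N\max_k\gamma_{i,k}.
$$
By the Cauchy–Schwarz inequality,
$$
|h_{i,k}|^2\le\rho_i\int_{J_k}|H_i|^2dt , \tag{14}
$$
so the values of $A$ sum to at most $\rho_i\int_0^{NT}|H_i|^2dt$. It follows that
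$$
\mathbb H(U,V^*\mid\Omega_1)\ge\kappa_1+\kappa_2-\Delta . \tag{15}
$$

By (12), (13), and (15), the rate (11) is at least $ND_\varphi-\log|\mathcal T|-\Delta$. A frame lasts $NT$ units of time, which gives (10). ∎

*Proof of Proposition II.1:* In view of Proposition II.2, only a lower bound is needed. Fix $T$ and $\delta>0$. By Lemma C.1, there are sets $\mathcal C_1,\mathcal C_2$, *not depending on $M$*, such that $D_\varphi\ge d(T)-\delta$ can be arranged for all large $M$.

Fix $N$. Almost surely, $|H_i|^2$ and $|G_i|^2$ are integrable on $[0,NT]$. By (14) and absolute continuity of the integral, both maxima in $\Delta$ tend to zero as $M\to\infty$. Dominated convergence gives $\Delta\to0$. Hence, by (10),
$$
\liminf_{M\to\infty}C_M(\epsilon)\ge\frac1T\Big(d(T)-\delta-\frac{|\mathcal C_1|\log(N+1)}N\Big).
$$
Let $N\to\infty$, then $\delta\downarrow0$, and then $T\to\infty$. ∎

*Proof of Corollary II.1:* Put $\rho=\rho_1+\rho_2$, which we may assume positive. Apply the orthogonal change of variables
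$$
(O_1,O_2)\mapsto\rho^{-1/2}\big(\sqrt{\rho_1}O_1+\sqrt{\rho_2}O_2,\ \sqrt{\rho_2}O_1-\sqrt{\rho_1}O_2\big).
$$
The second component is a Wiener process, independent of the first component and of the fading. The first is a pilot process with SNR $\rho$. Its information rate with the fading is $\int\log(1+\rho S(f))\,df$ [10], [15]. Now (4) gives (5). ∎

*Proof of Corollary II.2:* The blocks are independent, so $\Lambda=d(1)$. The mutual information in (4) is the log-determinant of the covariance matrix of $O(1)$. That determinant is $(1+\rho_1)(1+\rho_2)-|r|^2\rho_1\rho_2$. ∎

## IV. Block-Fading Channels with Energy Constraints

*Proof of Proposition II.3:* For the upper bound, we replace (9) by a simulation that reads the pilot process at a speed proportional to the input energy.

Consider direction $i$ and a slot in $[j,j+1)$ with input $x$. Let $s$ be the sum of $|X_{i,k}|^2/M$ over the earlier slots of this block, and put $e=|x|^2/M$. By (8), $s+e\le1$. If $x=0$, output fresh $\mathcal{CN}(0,1)$ noise. Otherwise, output
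$$
\frac{x}{|x|}\cdot\frac{O_i(j+s+e)-O_i(j+s)}{\sqrt e}.
$$

Condition on the fading and on everything generated so far. Then $x$, $s$, and $e$ are determined. By induction on the slots and the Markov property, the unread parts of $B_1$ and $B_2$ are independent Wiener processes. The output is thus $\sqrt{\rho_i/M}\,H_i(j)\,x$ plus fresh $\mathcal{CN}(0,1)$ noise, as in (1). If $O$ is replaced by $B$, the output is fresh noise alone.

We can therefore repeat the proof of Proposition II.2, with $P$ and $Q$ the laws of $O$ and $B$ on $[0,\tau]$. Barron's theorem is applied to the sequence of increment paths over unit intervals. This gives $C_M^{\rm E}(\epsilon)\le\Lambda$. The inequality $C_M^{\rm HD}(\epsilon)\le C_M^{\rm E}(\epsilon)$ is immediate.

For the lower bound, let $M\ge2$ and $M'=\lfloor M/2\rfloor$. In each block, assign $M'$ slots to each direction and scale the inputs by $\sqrt{M/M'}$. Since the fading is constant in the block, this is the channel (1) at bandwidth $M'$. Inputs that satisfy (2) before scaling satisfy (8) after it. Hence $C_M^{\rm HD}(\epsilon)\ge C_{M'}(\epsilon)$, which tends to $\Lambda$. ∎

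## V. Channels with a Noiseless Eavesdropper

*Proof of Proposition II.4:* Put $R_M=\Lambda_M-\Lambda_M^{(1)}-\Lambda_M^{(2)}$.

For the upper bound, give Bob the array $(O_{1,k})$ and Alice the array $(O_{2,k})$. In each slot, let the sender announce its input, and let the receiver form its own output by (9). This reproduces the protocol, now with public transcript $F'=(F,X_1,X_2)$. By (3), the keys have error at most $\epsilon$ relative to $F'$.

Let $P$ be the joint law of the two arrays and $Q$ the product of its marginals. Under $Q$, the keys are conditionally independent given $F'$. The function $\log(dP/dQ)$ is the joint log-likelihood ratio against white noise, minus the two marginal ones. By Barron's theorem, $\tau^{-1}\log(dP/dQ)\to R_M$ almost surely under $P$. Lemma A.1 gives $C_M^{\rm N}(\epsilon)\le R_M$.

For the lower bound, let all inputs equal one, so that $\Omega$ is constant. Use frames of length $T$. Let $U$ and $A$ be the quantized outputs of Bob and Alice in one frame, and put $\kappa=-\mathbb E\log\nu(U)$. By the Shannon–McMillan–Breiman theorem, the hypothesis of Lemma B.1 holds with $V$ constant and with $a$ equal to the entropy rate per frame of Bob's quantized outputs. By data processing,
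$$
a\ge\kappa-T\Lambda_M^{(1)}.
$$
Moreover,
$$
\mathbb H(U\mid A)=\kappa-D(P_{UA}\|\nu)+D(P_A\|\nu)\le\kappa-D(P_{UA}\|\nu)+T\Lambda_M^{(2)}.
$$
Lemma B.1 therefore gives
$$
C_M^{\rm N}(\epsilon)\ge T^{-1}D(P_{UA}\|\nu)-\Lambda_M^{(1)}-\Lambda_M^{(2)}.
$$
Refining the quantizer and then letting $T\to\infty$ yields $C_M^{\rm N}(\epsilon)\ge R_M$.

Finally, Propositions II.1 and II.2 imply $\Lambda_M\to\Lambda$. Applying this with one of the two SNRs set to zero gives $\Lambda_M^{(i)}\to\Lambda^{(i)}$. The last assertion now follows from (7). ∎

## Appendix A: A Testing Bound

The following is a form of the bound of Tyagi and Watanabe [12, Thm. 3]. We include its short proof.

**Lemma A.1.** *Let $P\ll Q$ be two laws of a random element, from which $(K_A,K_B,F)$ is generated by the same kernel. Suppose that $K_A$ and $K_B$ are conditionally independent given $F$ under $Q$, and that under $P$,*
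$$
\|P_{K_AK_BF}-P_{\rm id}\times P_F\|_{\rm TV}\le\epsilon .
$$
*If $0<\eta<(1-\epsilon)/2$ and $P[\log(dP/dQ)>t]\le\eta$, then*
$$
\log|\mathcal K|\le t+\log\frac1{\eta^2(1-\epsilon-2\eta)} .
$$

*Proof:* Put $w(k,F)=Q[K_A=k\mid F]\,Q[K_B=k\mid F]$, and consider the event
$$
\mathcal E=\big\{K_A=K_B,\ \ w(K_A,F)\le(\eta|\mathcal K|)^{-2}\big\}.
$$
Conditional independence gives $Q(\mathcal E)\le1/(\eta^2|\mathcal K|)$.

By the Cauchy–Schwarz inequality, $\sum_k\sqrt{w(k,F)}\le1$. Under $P_{\rm id}\times P_F$, the mean of $\sqrt{w(K_A,F)}$ is therefore at most $1/|\mathcal K|$. By Markov's inequality, $\mathcal E$ has probability at least $1-\eta$ under this law. Hence
$$
1-\epsilon-\eta\le P(\mathcal E)\le\eta+e^tQ(\mathcal E)\le\eta+\frac{e^t}{\eta^2|\mathcal K|}. \qquad∎
$$

## Appendix B: Key Distillation in Two Messages

**Lemma B.1.** *Let $(U_g,V_g,A_g,A'_g)_{g\ge1}$ be stationary and ergodic, with finite alphabets. Suppose that Bob knows $U_g$ and $A'_g$, that Alice knows $A_g$, and that Alice can compute $V_g$ from her data and $U_g$. Let $\Omega^{(m)}$ be Eve's observation after $m$ frames. Assume that for every $\delta>0$,*
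$$
\Pr\big[P(U^m,V^m\mid\Omega^{(m)})>e^{-m(a-\delta)}\big]\to0 .
$$
*Then every rate below $a-\mathbb H(U_1\mid A_1)-\mathbb H(V_1\mid A'_1)$ nats per frame is achievable with error tending to zero.*

*Proof:* Write $b_1=\mathbb H(U_1\mid A_1)$ and $b_2=\mathbb H(V_1\mid A'_1)$, and fix $\delta>0$. Alice forms the list of all $u^m$ with
$$
\prod_gP_{U_1|A_1}(u_g\mid A_g)\ge e^{-m(b_1+\delta)} .
$$
The list has at most $e^{m(b_1+\delta)}$ elements. By the ergodic theorem, it contains $U^m$ with probability tending to one.

Bob announces a uniformly random function $f_1$ into $\lceil e^{m(b_1+2\delta)}\rceil$ values, together with $f_1(U^m)$. The probability that another element of the list has the same image is at most $e^{-m\delta}$. So Alice recovers $U^m$ with probability tending to one, and computes $V^m$. In the same way, she conveys $V^m$ to Bob using a random function $f_2$ into $\lceil e^{m(b_2+2\delta)}\rceil$ values. She also announces a uniformly random function $f_3$ into $\mathcal K$.

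Outside an event of vanishing probability, both keys equal $K=f_3(U^m,V^m)$ and the announced values are $\Phi=(f_1(U^m),f_2(V^m))$. It remains to show that this $K$ is nearly uniform and independent of Eve's view. This is the leftover hash argument [13].

Condition on $(\Omega^{(m)},f_1,f_2)$, and discard the values of $(U^m,V^m)$ whose conditional probability exceeds $e^{-m(a-\delta)}$. The expected discarded mass tends to zero. For each value $\phi$ of $\Phi$, let $w_\phi$ be the remaining mass with $\Phi=\phi$, and let $w_{\phi,k}$ be the part of it that $f_3$ maps to $k$. Since the values of $f_3$ are independent and uniform,
$$
\mathbb E_{f_3}\sum_k\Big|w_{\phi,k}-\frac{w_\phi}{|\mathcal K|}\Big|
\le\Big(|\mathcal K|\sum_k\operatorname{Var}_{f_3}w_{\phi,k}\Big)^{1/2}
\le\big(|\mathcal K|\,e^{-m(a-\delta)}w_\phi\big)^{1/2}.
$$
The variable $\Phi$ takes at most $4e^{m(b_1+b_2+4\delta)}$ values. By the Cauchy–Schwarz inequality, the sum over $\phi$ is at most
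$$
2\big(|\mathcal K|\,e^{-m(a-b_1-b_2-5\delta)}\big)^{1/2}.
$$
This tends to zero if $\log|\mathcal K|\le m(a-b_1-b_2-6\delta)$. ∎

## Appendix C: Approximation by Finite Labels

**Lemma C.1.** *For every $T\in\mathbb N$ and $\delta>0$, there are finite sets $\mathcal C_1,\mathcal C_2$ with the following property. For all large $M$, there are a quantizer and maps $\varphi_i:\mathcal Y^{TM}\to\mathcal C_i$ with $D_\varphi\ge d(T)-\delta$.*

*Proof:* Relative entropy is the supremum of the relative entropies of the finite partitions in any algebra that generates the underlying $\sigma$-field [15], [16]. We use the algebra generated by the events $\{\mathrm{Re}\,O_i(t)\le x\}$ and $\{\mathrm{Im}\,O_i(t)\le x\}$, with $0<t\le T$ and $x\in\mathbb R$.

Every finite partition in this algebra is refined by a pair $(\psi_1(O_1),\psi_2(O_2))$, where $\psi_i$ records the outcomes of finitely many such comparisons. Choose a pair whose law has relative entropy at least $d(T)-\delta/2$ with respect to the law of $(\psi_1(B_1),\psi_2(B_2))$. Let $\mathcal C_i$ be the range of $\psi_i$.

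For each $M$, choose a quantizer so fine that
$$
M^{-1/2}\sum_{k\le TM}\big|[O_{i,k}]-O_{i,k}\big|\to0
$$
in probability as $M\to\infty$, both for $O$ and with $O$ replaced by $B$. Put
$$
\hat O_i(t)=M^{-1/2}\sum_{k\le tM}[O_{i,k}],\qquad \varphi_i=\psi_i(\hat O_i).
$$
The paths are continuous, so $\hat O_i(t)\to O_i(t)$ in probability for each $t$, under both laws. The real and imaginary parts of $O_i(t)$ have no atoms under either law. Hence $\varphi_i=\psi_i(O_i)$ with probability tending to one under both laws, and the joint PMFs of the labels converge. Lower semicontinuity of relative entropy gives $\liminf_MD_\varphi\ge d(T)-\delta/2$. ∎
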